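\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathrm{CM}}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[A short proof of CM minimization]{A short proof of CM minimization for cscK manifolds and specially K-stable varieties}
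\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hattori showed that a polarized family over a curve has strictly smaller CM degree than every other filling of the same punctured family, provided that its special fiber is
\begin{itemize}
\item a cscK manifold with discrete automorphism group, or
\item a specially K-stable pair.
\end{itemize}
We give short proofs of both results in their full generality. In the first case, one linear elliptic equation replaces the gluing of cscK metrics on blow-ups. In the second, a count of monomials replaces the volume theory of filtrations.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\mathbb{C}$. The proof of Theorem \ref{mt2} is algebraic and applies over every algebraically closed field of characteristic zero.

\subsection{Separatedness of moduli spaces}
Let $C$ be a smooth projective curve, $0\in C$ a closed point and $C^\circ=C\setminus\{0\}$. A family of polarized varieties over $C^\circ$ can be filled in over $0$ in many ways. For a moduli space of stable objects to be separated, at most one of these fillings may have a stable special fiber. One way to prove this is to find a number that a stable filling minimizes strictly. In geometric invariant theory this role is played by Wang's height \cite{W,WX}. For K-stability the candidate is the degree of the CM line bundle.

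\subsection{K-stability and CM minimization}
The following conjecture is due to Odaka. We take it from \cite[Conjecture 1.1]{H}. Total spaces of families are normal here; see Remark \ref{nonnormal} for non-normal $X'$.

\begin{conj}[CM minimization]\label{conj}
Let $(X,L)$ and $(X',L')$ be polarized families over $C$, and let $f^\circ$ be an isomorphism between them over $C^\circ$. If $(X_0,L_0)$ is K-semistable, then
\[
\CM((X',L')/C)\ge\CM((X,L)/C).
\]
If $(X_0,L_0)$ is K-stable, then the inequality is strict unless $f^\circ$ extends to an isomorphism over $C$.
\end{conj}

The canonically polarized case is due to Wang and Xu \cite{WX}, the Calabi--Yau case to Odaka, and the Fano case to Blum and Xu \cite{BX,X}; see \cite[\S1.2]{H} for the history. Hattori then proved the next two theorems, which are the subject of this paper.

\begin{thm}[$=$ Theorem \ref{csck}; {\cite[Theorem 1.2]{H}}]\label{mt1}
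Both conclusions of Conjecture \ref{conj} hold when $X_0$ is smooth, $c_1(L_0)$ contains a constant scalar curvature K\"ahler (cscK) metric, and $\mathrm{Aut}(X_0,L_0)$ is discrete.
\end{thm}

\begin{thm}[$=$ Theorem \ref{special}; {\cite[Theorem 1.3]{H}}]\label{mt2}
Let $K_X$ be $\QQ$-Cartier. The first conclusion of Conjecture \ref{conj} holds when $(X_0,L_0)$ is specially K-semistable, and the second holds when it is specially K-stable.
\end{thm}

As in \cite{H}, Theorem \ref{mt2} is proved for pairs, and the special fiber may be reducible and slc.

Hattori's proof identifies the difference of the CM degrees with the Donaldson--Futaki invariant of a filtration that need not be finitely generated. For Theorem \ref{mt1} he then applies Sz\'ekelyhidi's stability theorem for filtrations \cite{Sz1}. That theorem rests on the Arezzo--Pacard gluing theorem \cite{AP}, a blow-up formula for Chow weights, and Boucksom's appendix to \cite{Sz1}. For Theorem \ref{mt2} he uses Okounkov bodies, a theory of filtered linear series on reducible and non-reduced schemes, restriction to very general divisors, and twisted Ding degrees.

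Frey \cite{Fr1} extended Theorem \ref{mt1} to extremal manifolds, again by filtrations and blow-ups. In \cite{Fr2} he obtained the non-strict inequality for all cscK manifolds directly from the Bergman kernel. We know of no other proof of the strict inequality in Theorem \ref{mt1}, or of Theorem \ref{mt2}.

\subsection{The technical heart of the proof}
We use neither the results of \cite{H,Sz1,Fr1,Fr2} nor the tools just listed, apart from the Bergman kernel. We work in one degree $m$ at a time. If $t$ is a local parameter at $0$, then the sections of $mL$ and $mL'$ near the special fiber have bases of the form $(s_i)$ and $(t^{\lambda_i}s_i)$. The weights $\lambda_i$ define a test configuration $(\cZ_m,\cL_m)$ of $(X_0,L_0)$. There are three main points.

\begin{enumerate}
\item If $H$ is ample on $X_0$ and $\epsilon\ge0$, then Nakayama's lemma gives
\[
(L'+\epsilon H)^{n+1}-(L+\epsilon H)^{n+1}\ge(\cL_m+\epsilon H_0)^{n+1}.
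\]
\item At $\epsilon=0$ this is an equality up to $O(1/m)$. We see this by writing down enough independent monomials in the $s_i$. We may therefore compare the terms linear in $\epsilon$. This transfers J-semistability from $X_0$ to the family, which is the longest part of the proof in \cite{H}.
\item Suppose that $X_0$ is cscK and that $f^\circ$ does not extend. Then the sections of small weight vanish to high order at some point of $X_0$. We perturb the metric so that its scalar curvature has a small bump at that point. Donaldson's lower bound for the perturbed metric is then strictly positive.
\end{enumerate}

Several ideas come from earlier work. The bases $(s_i)$, and their use with inversion of adjunction in \S\ref{ent}, come from \cite{BX} and \cite{H}. The case $\epsilon=0$ of (1) is a form of the comparison between heights and Chow weights in \cite{W,WX,Fr2}. Differentiating an energy with respect to the polarization is an idea found in \cite{BJ}. Point (2) uses Okounkov's leading terms \cite{Ok}, and it is an elementary substitute for the approximation theorems of \cite{BC,Sz1}. In (3), the lower bound is that of \cite{Dn,Fr2}, and the search for a point of high vanishing goes back to \cite{St,Sz1}, where the point is blown up. The decay near that point is a simple case of the decay of partial Bergman kernels (cf.\ \cite{RS}). What we add is the twisted inequality (1), the count in (2) and the perturbation in (3).

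\subsection{Structure of this paper}
In \S\ref{prelim} we fix definitions and estimate the degree of a test configuration given by weighted sections. In \S\ref{constr} we construct $\cL_m$ and prove (1). Theorem \ref{mt1} is proved in \S\ref{seccsck} and Theorem \ref{mt2} in \S\ref{secspecial}. These two subsections are independent of each other.

\section{Preliminaries}\label{prelim}
Line bundles are written additively, and pullbacks are usually omitted. Fibers have dimension $n\ge1$. We put $R=\cO_{C,0}$ and fix a uniformizer $t$. A subscript $R$ denotes base change to $\operatorname{Spec}R$, and a subscript $0$ denotes restriction to the fiber over $0$.

\subsection{CM degrees and special K-stability}

\begin{de}
A \emph{polarized family} $\pi:(X,\Delta,L)\to C$ consists of a normal projective variety $X$ of dimension $n+1$, a morphism $\pi$ with $\pi_*\cO_X=\cO_C$, a $\pi$-ample $\QQ$-line bundle $L$, and an effective $\QQ$-divisor $\Delta$ whose components dominate $C$. We omit $\Delta$ when it is zero. Isomorphisms of families preserve $\Delta$, and they preserve $L$ up to $\QQ$-linear equivalence over the base. Let $V=L_0^n$ and let $X_c$ be a general fiber. The \emph{CM degree} is
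\begin{equation}\label{cm1}
\CM((X,\Delta,L)/C)=\frac1V\Big((K_{X/C}+\Delta)\cdot L^n-\frac{n(K_{X_c}+\Delta_c)\cdot L_c^{n-1}}{(n+1)V}L^{n+1}\Big).
\end{equation}
\end{de}

This number is unchanged if we rescale $L$ or add to it a pullback from $C$. Write $\chi(X_0,kL_0)=a_0k^n+a_1k^{n-1}+\cdots$ and $\chi(X,kL)=b_0k^{n+1}+b_1k^n+\cdots$ for divisible $k$. Riemann--Roch gives (cf.\ \cite{O,W})
\begin{equation}\label{cm2}
\CM((X,L)/C)=2\,\frac{b_0a_1-b_1a_0}{a_0^2}+2-2g(C).
\end{equation}

Let $(Z,\Delta,L)$ be a polarized slc pair and $H$ a $\QQ$-line bundle on $Z$. Test configurations $(\cZ,\cL)$ of $(Z,L)$ are always compactified trivially over $\infty\in\PP^1$. Put
\[
(\cJ^H)^{\NA}(\cZ,\cL)=\frac1{L^n}\Big(H\cdot\cL^n-\frac{nH\cdot L^{n-1}}{(n+1)L^n}\cL^{n+1}\Big),
\]
computed on any model dominating $\cZ$ and $Z\times\PP^1$. This is linear in $H$, and $(\cJ^L)^{\NA}\ge0$ \cite[\S7]{BHJ}. We call $(Z,L)$ \emph{$\mathrm J^H$-semistable} if $(\cJ^H)^{\NA}\ge0$ on all ample deminormal test configurations. We call it \emph{uniformly $\mathrm J^H$-stable} if it is $\mathrm J^{H-\epsilon L}$-semistable for some rational $\epsilon>0$. The word ``deminormal'' may be dropped. Indeed, the partial normalization of an ample test configuration is ample and deminormal \cite[Proposition 3.3]{Fu}, and it has the same intersection numbers.

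An \emph{$m$-basis type divisor} is $\frac1{mN}\sum_{i=1}^N\operatorname{div}(\sigma_i)$, where $(\sigma_i)$ is a basis of $H^0(Z,mL)$. If $(Z,\Delta)$ is klt, let $\delta_m$ be the infimum of the log canonical thresholds of these divisors, and put $\delta(Z,\Delta,L)=\lim_m\delta_m$ \cite{FO,BlJ}. Otherwise put $\delta(Z,\Delta,L)=0$.

\begin{de}[\cite{H}]\label{defspecial}
Write $\delta=\delta(Z,\Delta,L)$ and $H(c)=K_Z+\Delta+cL$. The polarized slc pair $(Z,\Delta,L)$ is
\begin{itemize}
\item \emph{specially K-stable} if $H(\delta)$ is ample and $(Z,L)$ is uniformly $\mathrm J^{H(c)}$-stable for some rational $c<\delta$;
\item \emph{specially K-semistable} if $H(\delta)$ is nef and $(Z,L)$ is $\mathrm J^{H(c)}$-semistable for all rational $c\ge\delta$.
\end{itemize}
\end{de}
Both notions are invariant under rescaling $L$.

We use the following standard facts. We write $A_{(X,\Delta)}(F)$ for the log discrepancy of a prime divisor $F$ over $X$, and we normalize $dd^c\log|z|^2$ to be the Dirac mass at $0\in\mathbb C$.

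\begin{enumerate}
\item[(F1)] \emph{Zariski's lemma} \cite[Lemma 1]{LX}. Let $Y\to C$ be a surjection with connected fibers from a normal projective variety of dimension $n+1$. Let $M$ be relatively ample and let $E$ be a Cartier divisor supported in $Y_0$. Then $E^2\cdot M^{n-1}\le0$, with equality only if $E\in\QQ Y_0$.
\item[(F2)] \emph{Inversion of adjunction} \cite{Ka}. Let $X$ be normal and flat over $C$, and let $\Gamma$ be an effective $\QQ$-divisor containing no component of $X_0$, with $K_X+\Gamma$ $\QQ$-Cartier. If $(X_0,\Gamma_0)$ is slc, then $(X,\Gamma+X_0)$ is lc near $X_0$.
\item[(F3)] \emph{The multiplicity bound} \cite[Proposition 9.5.13]{Laz}. Let $p$ be a smooth point of $X$ and $D$ an effective $\QQ$-divisor. If $\mult_pD<1$, then $(X,D)$ is klt near $p$. By scaling, every effective $D$ satisfies $\ord_FD\le A_X(F)\mult_pD$ whenever $p$ lies in the center of $F$.
\item[(F4)] \emph{The Bergman kernel expansion} \cite{Ze,Lu}. Let $(Z,L)$ be a polarized manifold and $h$ a Hermitian metric on $L$ whose Chern form $\omega$ is K\"ahler. Put $dv_\omega=\omega^n/L^n$ and $\Scal(\omega)=n\,\mathrm{Ric}(\omega)\wedge\omega^{n-1}/\omega^n$, where $\mathrm{Ric}(\omega)\in c_1(Z)$. Its average $\overline{\Scal}$ does not depend on $h$. If $\sigma_1,\dots,\sigma_N$ is an $L^2(h^m,dv_\omega)$-orthonormal basis of $H^0(Z,mL)$, then
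\[
\rho_m:=\frac1N\sum_i|\sigma_i|^2_{h^m}=1+\frac{\Scal(\omega)-\overline{\Scal}}{2m}+O(m^{-2})\quad\text{in }C^2(Z).
\]
\item[(F5)] \emph{The Lichnerowicz operator} \cite[Chapter 4]{Sz2}. At a cscK metric $\omega\in c_1(L)$, the derivative of $\psi\mapsto\Scal(\omega+dd^c\psi)$ is a real self-adjoint elliptic operator. Its kernel consists of the functions with holomorphic $(1,0)$-gradient. If $\mathrm{Aut}(Z,L)$ is discrete, these are the constants, so the image contains every smooth function of mean zero.
\end{enumerate}

\subsection{Weighted sections and test configurations}\label{weighted}
We first record how colengths are computed.

\begin{lem}\label{colength}
Let $P,P'$ be flat projective schemes over $C$, with line bundles $A,A'$ that are ample on the fibers over $0$. Suppose that $(P,A)$ and $(P',A')$ are identified over $C^\circ$, and that this gives $H^0(P'_R,kA')\subset H^0(P_R,kA)$ for $k\gg0$. Then this inclusion has colength $\chi(P,kA)-\chi(P',kA')$ for $k\gg0$.
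\end{lem}

\begin{proof}
The higher direct images of $kA$ and $kA'$ on $C$ agree over $C^\circ$. They vanish near $0$ by Serre vanishing, so they are isomorphic. The direct image of $kA'$ is a subsheaf of that of $kA$, with quotient supported at $0$. Now apply the Leray spectral sequence.
\end{proof}

Let $Z$ be a reduced projective scheme of pure dimension $n$. Let $\sigma_1,\dots,\sigma_N$ be sections of a line bundle $A$ that define a closed embedding $Z\subset\PP^{N-1}$; they need not be linearly independent. Give $\sigma_i$ a \emph{weight} $\lambda_i\in\ZZ_{\ge0}$.

Let $\tau$ be the coordinate on $\mathbb A^1$. The sections $\tau^{\lambda_i}\sigma_i$ generate an ideal $\mathfrak b$ on $Z\times\mathbb A^1$ that contains $\tau^{\max\lambda_i}$. We extend it trivially to $Z\times\PP^1$. Let $\cZ$ be its blow-up, write $\mathfrak b\cO_{\cZ}=\cO(-G)$, and put $\cA=A-G$. Then
\begin{equation}\label{Gbound}
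0\le G\le(\max\lambda_i)\,\cZ_0 .
\end{equation}
The sections $\tau^{\lambda_i}\sigma_i$ generate $\cA$ over $\mathbb A^1$. The image of the resulting map to $\PP^{N-1}\times\mathbb A^1$ is an ample test configuration $(\cZ',\cO(1))$ of $(Z,A)$, and $\cO(1)$ pulls back to $\cA$.

The monomial $\prod\sigma_i^{d_i}$ has weight $\sum d_i\lambda_i$. For $k\gg0$, the monomials of degree $k$ span $H^0(Z,kA)$. Let $w(k)$ be the least total weight of a basis of $H^0(Z,kA)$ consisting of monomials.

\begin{lem}[cf.\ {\cite[\S2]{M}}]\label{mumford}
We have $w(k)=-\dfrac{\cA^{n+1}}{(n+1)!}k^{n+1}+O(k^n)$.
\end{lem}

\begin{proof}
Let $F_d\subset H^0(Z,kA)$ be the span of the monomials of weight at most $d$. A monomial basis has at least $\operatorname{codim}F_d$ members of weight greater than $d$. Extending bases along $F_0\subset F_1\subset\cdots$ gives equality for all $d$. Hence $w(k)=\sum_{d\ge0}\operatorname{codim}F_d$. This is the colength of $\bigoplus_d\tau^dF_d$ in $H^0(Z,kA)[\tau]$. For $k\gg0$, the former module is the space of sections of $\cO(k)$ on $\cZ'$ over $\mathbb A^1$. Apply Lemma \ref{colength} to $Z\times\PP^1$ and $\cZ'$, and note that $A^{n+1}=0$ on $Z\times\PP^1$.
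\end{proof}

We need two upper bounds for $-\cA^{n+1}$, one for each main theorem. The first is Donaldson's finite-dimensional inequality.

\begin{lem}[cf.\ \cite{Dn}]\label{donaldson}
Let $Z$ be smooth, and put $\omega=dd^c\log\sum|\sigma_i|^2$ and $u=\sum\lambda_i|\sigma_i|^2/\sum|\sigma_i|^2$. Then $-\cA^{n+1}\le(n+1)\int_Zu\,\omega^n$.
\end{lem}

\begin{proof}
We work over $|\tau|\le1$, on a resolution of $\cZ$ that is an isomorphism away from $\cZ_0$. Let $\Omega\ge0$ be the Fubini--Study form of the generating sections $\tau^{\lambda_i}\sigma_i$ of $\cA$. Put
\[
\varphi=\log\frac{\sum|\tau^{\lambda_i}\sigma_i|^2}{\sum|\sigma_i|^2},\qquad T=\sum_{j=0}^n\Omega^j\wedge\omega^{n-j}.
\]
Then $dd^c\varphi=\Omega-\omega+[G]$ and $\omega^{n+1}=0$. By Stokes' theorem,
\[
\int_{|\tau|=1}d^c\varphi\wedge T=\int_{|\tau|\le1}\Omega^{n+1}+\int_GT\ \ge\ G\cdot\sum_{j=0}^n\cA^j\cdot A^{n-j}=-\cA^{n+1}.
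\]
Along $|\tau|=1$ we have $d^c\varphi=u\,d\arg\tau/2\pi$, and $T$ restricts to $(n+1)\omega^n$ on each fiber. So the left side equals $(n+1)\int_Zu\,\omega^n$.
\end{proof}

The second bound holds for every reduced $Z$.

\begin{prop}\label{count}
Let $L$ be a very ample line bundle on $Z$ and let $b>0$. There is a constant $K$ such that, for all $m\gg0$, all bases $\sigma_1,\dots,\sigma_N$ of $H^0(Z,mL)$ and all weights $0\le\lambda_i\le bm$,
\[
-\frac{\cA^{n+1}}{(n+1)!}\le\sum_i\lambda_i+Km^n .
\]
\end{prop}

\begin{proof}
\emph{Step 1. Leading terms.}
Put $V=L^n$ and take general $x_0,\dots,x_n\in H^0(Z,L)$. By Bertini's theorem, $x_1=\dots=x_n=0$ cuts out $V$ smooth points $z_1,\dots,z_V$ transversally, at least one on each component of $Z$. The functions $y_i=x_i/x_0$ are local coordinates at each $z_j$.

For $0\ne\sigma\in H^0(Z,dL)$, let $c_{\alpha,j}$ be the coefficient of $y^\alpha$ in the expansion of $\sigma/x_0^d$ at $z_j$. Let $\nu(\sigma)$ be the lexicographically least $(\alpha,j)\in\ZZ_{\ge0}^n\times\{1,\dots,V\}$ with $c_{\alpha,j}\ne0$. It exists because $Z$ is reduced. Sections with distinct values of $\nu$ are linearly independent. Least exponents add at each point $z_j$, so
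\begin{equation}\label{mult}
\nu(\sigma)=(\alpha,j),\quad\nu(\sigma')=(\alpha',j)\quad\Longrightarrow\quad\nu(\sigma\sigma')=(\alpha+\alpha',j).
\end{equation}
Fix $m_0$ and $e_1,\dots,e_V\in H^0(Z,m_0L)$ such that $e_j(z_l)\ne0$ exactly when $j=l$. For $|\alpha|\le m-m_0$, the section $e_jx_0^{m-m_0-|\alpha|}x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ of $mL$ has $\nu=(\alpha,j)$.

Order the basis so that $\lambda_1\le\dots\le\lambda_N$. Subtracting from $\sigma_i$ a combination of earlier members does not change $\mathfrak b$. By Gaussian elimination we may thus assume that the $\nu(\sigma_i)$ are distinct. They are then all the values of $\nu$ on $H^0(Z,mL)$. In particular, whenever $|\alpha|\le m-m_0$, there is a member $\sigma_{\alpha,j}$ of the basis with $\nu(\sigma_{\alpha,j})=(\alpha,j)$.

\emph{Step 2. A monomial basis of small weight.}
Put $q=m-m_0-n$ and let $k\gg0$. For $\beta\in\ZZ^n_{\ge0}$ with $|\beta|\le kq$, and for $0\le l<k$, put
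\[
\beta(l)=\Big(\Big\lfloor\frac{\beta_1+l}k\Big\rfloor,\dots,\Big\lfloor\frac{\beta_n+l}k\Big\rfloor\Big).
\]
Then $|\beta(l)|\le m-m_0$, and $\sum_l\beta(l)=\beta$ by Hermite's identity. By \eqref{mult}, the monomial $\prod_{l=0}^{k-1}\sigma_{\beta(l),j}$ has $\nu=(\beta,j)$. As $(\beta,j)$ varies, we obtain $V\binom{kq+n}n$ linearly independent monomials of degree $k$. For fixed $l$, the map $\beta\mapsto\beta(l)$ is at most $k^n$-to-one. So each $\sigma_i$ occurs at most $k^{n+1}$ times in all, and the total weight is at most $k^{n+1}\sum\lambda_i$.

To complete these monomials to a basis of $H^0(Z,kmL)$, we need $\frac V{n!}(m^n-q^n)k^n+O(k^{n-1})$ further ones, each of weight at most $bmk$. Letting $k\to\infty$ in Lemma \ref{mumford} gives
\[
-\frac{\cA^{n+1}}{(n+1)!}\le\sum_i\lambda_i+\frac{bV}{n!}\,m(m^n-q^n).
\]
Finally, $m(m^n-q^n)\le n(m_0+n)m^n$.
\end{proof}

\section{Proof of the main theorems}

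\subsection{Construction of test configurations}\label{constr}
Throughout this section, $(X,\Delta,L)$ and $(X',\Delta',L')$ are polarized families over $C$, and $f^\circ$ is an isomorphism between them over $C^\circ$. If $f^\circ$ extends to an isomorphism over $C$, we simply say that it \emph{extends}. In that case the two CM degrees are equal.

Let $Y$ be the normalization of the closure of the graph of $f^\circ$ in $X\times_CX'$, with projections $\mu:Y\to X$ and $\mu':Y\to X'$. We rescale $L$ and $L'$ by a common factor and twist $L'$ by a pullback from $C$. We may then assume that both are line bundles, that $L_0$ is very ample, and that on $Y$
\[
L'=L-E,\qquad 0\le E\le bY_0,
\]
for a Cartier divisor $E$ and an integer $b>0$. For a $\QQ$-line bundle $H$ on $X$, put
\[
\cJ^H=\frac1V\Big(H\cdot(L'^n-L^n)-\frac{nH_0\cdot L_0^{n-1}}{(n+1)V}(L'^{n+1}-L^{n+1})\Big).
\]
In the terminology of \cite{H}, this is the difference of the two J-degrees. It is linear in $H$. Substituting $H=L=L'+E$ gives
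\begin{equation}\label{JL}
\cJ^L=\frac1V(E-SY_0)\cdot L'^n,\qquad\text{where}\quad S=\frac{L^{n+1}-L'^{n+1}}{(n+1)V}.
\end{equation}

\begin{lem}\label{norm}
We have $S\ge0$ and $\cJ^L\ge0$. If $\cJ^L=0$, then $f^\circ$ extends.
\end{lem}

\begin{proof}
This is the usual Hodge index argument (cf.\ \cite{LX,WX}). For $0<x<1$, the class $L-xE=(1-x)L+xL'$ on $Y$ is ample over $C$. Thus $g(x)=E\cdot(L-xE)^n$ is nonnegative on $[0,1]$, and $g'(x)=-nE^2\cdot(L-xE)^{n-1}\ge0$ by (F1). The inequalities follow because $VS=\int_0^1g$ and $V\cJ^L=g(1)-\int_0^1g$.

If $\cJ^L=0$, then $g'=0$, so $E\in\QQ Y_0$ by (F1). Hence both $\mu^*L$ and $\mu'^*L'$ are ample over $C$. Then $\mu$ and $\mu'$ are finite and birational, so they are isomorphisms by normality.
\end{proof}

Let $m\gg0$ and $N_m=h^0(X_0,mL_0)$. Consider the free $R$-modules
\[
W_m=H^0(X_R,mL),\qquad W'_m=H^0(X'_R,mL')=H^0(Y_R,mL-mE).
\]
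We have $W_m/tW_m=H^0(X_0,mL_0)$ and $t^{bm}W_m\subset W'_m\subset W_m$. By the elementary divisor theorem, there are a basis $s_1,\dots,s_{N_m}$ of $W_m$ and integers
\[
0\le\lambda_1\le\dots\le\lambda_{N_m}\le bm
\]
such that $(t^{\lambda_i}s_i)$ is a basis of $W'_m$. We call such a basis \emph{adapted}. It remains adapted if each $s_i$ is replaced by $\sum_{j\le i}c_{ij}s_j$ with $c_{ij}\in\mathbb C$ and $c_{ii}\ne0$. Every component $F$ of $Y_0$ satisfies
\begin{equation}\label{vanish}
\ord_F(s_i)\ge\ord_F(mE-\lambda_iY_0).
\end{equation}
By Lemma \ref{colength}, $\sum\lambda_i=\chi(X,mL)-\chi(X',mL')$. Dividing by $mN_m$ and using \eqref{cm2}, we get
\begin{equation}\label{Sm}
S_m:=\frac{\sum_i\lambda_i}{mN_m}=S+\frac{\CM((X',L')/C)-\CM((X,L)/C)}{2m}+O(m^{-2}).
\end{equation}

Apply \S\ref{weighted} to the basis $\bar s_i=s_i|_{X_0}$ of $H^0(X_0,mL_0)$ with weights $\lambda_i$. From now on $X_0$ is reduced, as it is in both main theorems. We denote the resulting blow-up by $\cZ_m$ and its divisor $G$ by $G_m$, and we put $\cL_m=L_0-\frac1mG_m$.

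\begin{prop}\label{specialize}
For all $m\gg0$, we have $L'^{n+1}-L^{n+1}\ge\cL_m^{n+1}$. If $H$ is a $\QQ$-line bundle on $X$ with $H_0$ ample, and $\epsilon>0$ is rational, then for all sufficiently divisible $m$,
\[
(L'+\epsilon H)^{n+1}-(L+\epsilon H)^{n+1}\ge(\cL_m+\epsilon H_0)^{n+1}.
\]
\end{prop}

\begin{proof}
We treat the first claim as the case $\epsilon=0$. Put $A=m(L+\epsilon H)$. Choose sections $h_j$ generating $m\epsilon H$ on $X_R$; if $\epsilon=0$, take the single section $1$. Give $s_ih_j$ the weight $\lambda_i$. The restrictions of these sections embed $X_0$, and they define the same ideal $\mathfrak b$ as the $\bar s_i$. The associated line bundle is therefore $\cA=m(\cL_m+\epsilon H_0)$.

For $k\gg0$, choose monomials of degree $k$ in the $s_ih_j$ whose restrictions form a basis of $H^0(X_0,kA_0)$ of total weight $w(k)$. By Nakayama's lemma, they form an $R$-basis of $H^0(X_R,kA)$. A monomial of weight $d$, multiplied by $t^d$, lies in the submodule $H^0(Y_R,k(A-mE))$. So this submodule has colength at most $w(k)$.

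Compute the colength by Lemma \ref{colength}, with $P'=X'$ if $\epsilon=0$ and $P'=Y$ if $\epsilon>0$. In the latter case $L'+\epsilon H$ is ample on $Y_0$, since $Y_0\to X_0\times X_0'$ is finite. Comparing leading coefficients with Lemma \ref{mumford} gives $A^{n+1}-(A-mE)^{n+1}\le-\cA^{n+1}$.
\end{proof}

\subsection{CM minimization for cscK manifolds}\label{seccsck}

\begin{thm}\label{csck}
Let $\Delta=\Delta'=0$. Suppose that $X_0$ is smooth and that $c_1(L_0)$ contains a cscK metric $\omega_0$. Then
\[
\CM((X',L')/C)\ge\CM((X,L)/C).
\]
If $\mathrm{Aut}(X_0,L_0)$ is discrete, then equality holds if and only if $f^\circ$ extends.
\end{thm}

\begin{proof}
Write $\Theta=\CM((X',L')/C)-\CM((X,L)/C)$.

\emph{Step 1. A lower bound for every metric} (cf.\ \cite{Dn,Fr2}).
Let $h$ be any Hermitian metric on $L_0$ whose Chern form $\omega$ is K\"ahler. By Gram--Schmidt, we may choose the adapted bases so that $(\bar s_i)$ is orthonormal as in (F4). Put
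\[
u_m=\frac{\sum\lambda_i|\bar s_i|^2}{m\sum|\bar s_i|^2},\qquad\text{so that}\quad0\le u_m\le b.
\]
By (F4), the form $\omega_m=\omega+\frac1mdd^c\log\rho_m$ is $\omega+O(m^{-2})$. Proposition \ref{specialize} and Lemma \ref{donaldson} give
\[
S\le\frac1V\int u_m\,\omega_m^n=\int u_m\,dv_\omega+O(m^{-2}).
\]
Orthonormality and (F4) give
\[
S_m=\int u_m\rho_m\,dv_\omega=\int u_m\,dv_\omega+\frac1{2m}\int u_m\big(\Scal(\omega)-\overline{\Scal}\big)dv_\omega+O(m^{-2}).
\]
Comparing with \eqref{Sm}, we obtain
\begin{equation}\label{lower}
\Theta\ge\limsup_{m\to\infty}\int u_m\big(\Scal(\omega)-\overline{\Scal}\big)dv_\omega,\qquad\lim_{m\to\infty}\int u_m\,dv_\omega=S.
\end{equation}
Taking $\omega=\omega_0$ proves $\Theta\ge0$. For the rest of the proof, suppose that $f^\circ$ does not extend. Let $h_0$ be a metric with Chern form $\omega_0$.

\emph{Step 2. There are a number $a>S$ and a nonempty open set $U\subset X_0$ such that, for every $h=h_0e^{-\phi}$ as in Step 1 with $|\phi|\le1$,}
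\begin{equation}\label{bump}
\liminf_{m\to\infty}\ \inf_Uu_m\ge a.
\end{equation}
By Lemma \ref{norm} and \eqref{JL}, $(E-SY_0)\cdot L'^n>0$. Since $L'$ is nef on $Y_0$, some component $F$ of $Y_0$ has positive coefficient in $E-SY_0$. Choose $a>S$ with $\ord_F(E-aY_0)>0$, and choose a closed point $p\in\mu(F)$. The variety $X$ is smooth along $X_0$. Put $\eta=\ord_F(E-aY_0)/A_X(F)>0$. By \eqref{vanish} and (F3),
\[
\lambda_i\le am\quad\Longrightarrow\quad\mult_p\bar s_i\ge\mult_ps_i\ge\eta m .
\]

Take a coordinate ball $\{|z|\le1\}\subset X_0$ centered at $p$ on which $L_0$ has a holomorphic frame $\xi$ with $\big|\log|\xi|^2_{h_0}\big|\le1$. Put $U=\{|z|^{2\eta}<e^{-5}\}$. Neither $a$ nor $U$ depends on $h$.

For $m\gg0$ we have $\frac12\le\rho_m\le2$. As $\big|\log|\xi|_h^2\big|\le2$, it follows that $|\bar s_i/\xi^m|^2\le2N_me^{2m}$ on the ball. If $\lambda_i\le am$, the Schwarz lemma on lines through $p$ then gives
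\[
|\bar s_i|^2_{h^m}\le2N_me^{4m}|z|^{2\eta m}\le2N_me^{-m}\quad\text{on }U.
\]
Since $\sum_i|\bar s_i|^2_{h^m}\ge N_m/2$, these indices contribute a fraction at most $4N_me^{-m}$ of the whole sum. Hence $u_m\ge a(1-4N_me^{-m})$ on $U$, which proves \eqref{bump}.

\emph{Step 3. Perturbing the metric.}
Assume that $\mathrm{Aut}(X_0,L_0)$ is discrete. Choose a smooth function $\theta\ge0$ supported in $U$ with $\int\theta\,dv_{\omega_0}=1$. By (F5), there is a smooth real function $\psi$ such that $\omega_\epsilon=\omega_0+\epsilon\,dd^c\psi$ satisfies
\[
\Scal(\omega_\epsilon)-\overline{\Scal}=\epsilon(\theta-1)+O(\epsilon^2)
\]
uniformly on $X_0$. For each small $\epsilon>0$, apply \eqref{lower} and \eqref{bump} to $h=h_0e^{-\epsilon\psi}$. The functions $u_m$ depend on $\epsilon$, but they always lie between $0$ and $b$. So the error term contributes $O(\epsilon^2)$ uniformly in $m$, and
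\[
\Theta\ge\epsilon\Big(a\int\theta\,dv_{\omega_\epsilon}-S\Big)+O(\epsilon^2)=\epsilon(a-S)+O(\epsilon^2).
\]
The right side is positive for small $\epsilon>0$.
\end{proof}

\subsection{CM minimization for specially K-stable varieties}\label{secspecial}
In this subsection, $K_X+\Delta$ is $\QQ$-Cartier and $(X_0,\Delta_0)$ is slc. Put $\delta=\delta(X_0,\Delta_0,L_0)$. Let $\Delta_Y$ be the strict transform of $\Delta$, and define a Weil $\QQ$-divisor supported in $Y_0$ by
\[
B=K_Y+\Delta_Y-\mu^*(K_X+\Delta).
\]
Since $\mu'_*(K_Y+\Delta_Y)=K_{X'}+\Delta'$, formula \eqref{cm1} and the projection formula give the Chen--Tian type decomposition (cf.\ \cite[\S7]{BHJ})
\begin{equation}\label{decomp}
\CM((X',\Delta',L')/C)-\CM((X,\Delta,L)/C)=\frac1VB\cdot L'^n+\cJ^{K_{X/C}+\Delta}.
\end{equation}
We treat the two terms separately.

\subsubsection{Minimization for the J-degree}

\begin{prop}\label{Jmin}
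Let $H$ be a $\QQ$-line bundle on $X$. If $H_0$ is ample and $(X_0,L_0)$ is $\mathrm J^{H_0}$-semistable, then $\cJ^H\ge0$.
\end{prop}

\begin{proof}
Put $\kappa=nH_0\cdot L_0^{n-1}/V>0$, and consider the polynomial
\[
Q(\epsilon)=(L'+\epsilon H)^{n+1}-(L+\epsilon H)^{n+1}.
\]
Then $(n+1)V\cJ^H=Q'(0)-\kappa Q(0)$. We bound the coefficients of $(\cL_m+\epsilon H_0)^{n+1}$ from below.

For the constant term, Proposition \ref{count} and \eqref{Sm} give
\[
\cL_m^{n+1}\ge Q(0)-O(1/m).
\]
For the linear term, recall that $\cL_m$ is pulled back from an ample test configuration. So $\mathrm J^{H_0}$-semistability gives
\[
(n+1)H_0\cdot\cL_m^n\ge\kappa\,\cL_m^{n+1}.
\]
The other coefficients are bounded below independently of $m$. Indeed, $H_0^j\cdot L_0^{n+1-j}=0$ on $\cZ_m$ for all $j$, and $H_0$, $L_0$, $\cL_m$ are nef on the fibers. By \eqref{Gbound}, for $2\le j\le n$,
\[
-H_0^j\cdot\cL_m^{n+1-j}=\frac{G_m}m\cdot H_0^j\cdot\sum_{i=0}^{n-j}\cL_m^i\cdot L_0^{n-j-i}\le b(n+1-j)\,H_0^j\cdot L_0^{n-j},
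\]
where the last product is taken on $X_0$.

Fix a rational $\epsilon\in(0,1)$. For sufficiently divisible $m$, Proposition \ref{specialize} now gives $Q(\epsilon)\ge(1+\kappa\epsilon)\cL_m^{n+1}-K'\epsilon^2$, with $K'$ independent of $m$ and $\epsilon$. Letting $m\to\infty$, we get
\[
Q(\epsilon)\ge(1+\kappa\epsilon)Q(0)-K'\epsilon^2.
\]
Subtract $Q(0)$, divide by $\epsilon$ and let $\epsilon\to0$. This gives $Q'(0)\ge\kappa Q(0)$.
\end{proof}

\subsubsection{The discrepancy term}\label{ent}
The next proof is the basis type divisor argument of \cite{BX,H}, applied directly to the coefficients of $B$.

\begin{prop}\label{entropy}
We have $\frac1VB\cdot L'^n\ge\delta\,\cJ^L$.
\end{prop}

\begin{proof}
Let $\gamma=0$ if $\delta=0$, and let $\gamma\in(0,\delta)$ be rational otherwise. The divisor $D=\frac1{mN_m}\sum_i\operatorname{div}(s_i)$ is defined near $X_0$. If $\gamma>0$, then $D_0$ is an $m$-basis type divisor and $\delta_m>\gamma$ for $m\gg0$. In either case $(X_0,\Delta_0+\gamma D_0)$ is slc. By (F2), the pair $(X,\Delta+\gamma D+X_0)$ is lc near $X_0$. Hence every component $F$ of $Y_0$ satisfies
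\begin{align*}
\ord_FB=A_{(X,\Delta)}(F)-1&\ge A_{(X,\Delta)}(F)-\ord_FY_0\\
&\ge\gamma\ord_FD\ge\gamma\ord_F(E-S_mY_0),
\end{align*}
where the last step uses \eqref{vanish}. As $L'$ is nef on $Y_0$, we get $B\cdot L'^n\ge\gamma(E-S_mY_0)\cdot L'^n$. Let $m\to\infty$ and then $\gamma\to\delta$, and use \eqref{JL}.
\end{proof}

\subsubsection{Proof of Theorem \ref{mt2}}

\begin{thm}\label{special}
Suppose that $K_X+\Delta$ is $\QQ$-Cartier and that $(X_0,\Delta_0,L_0)$ is specially K-semistable. Then
\[
\CM((X',\Delta',L')/C)\ge\CM((X,\Delta,L)/C).
\]
If $(X_0,\Delta_0,L_0)$ is specially K-stable, then equality holds if and only if $f^\circ$ extends.
\end{thm}

\begin{proof}
Let $c\in\QQ$ and $H=K_{X/C}+\Delta+cL$. Suppose that $H_0$ is ample and that $(X_0,L_0)$ is $\mathrm J^{H_0}$-semistable. By \eqref{decomp} and Propositions \ref{Jmin} and \ref{entropy},
\begin{align*}
\CM((X',\Delta',L')/C)-\CM((X,\Delta,L)/C)&=\frac1VB\cdot L'^n+\cJ^H-c\,\cJ^L\\
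&\ge(\delta-c)\,\cJ^L.
\end{align*}
In the specially K-semistable case, every rational $c>\delta$ is allowed, and we let $c\to\delta$.

In the specially K-stable case, every rational $c<\delta$ close enough to $\delta$ is allowed. Indeed, ampleness is an open condition, and J-semistability persists when $c$ increases because $(\cJ^{L_0})^{\NA}\ge0$. Equality of the CM degrees therefore forces $\cJ^L=0$, and $f^\circ$ extends by Lemma \ref{norm}.
\end{proof}

\begin{rem}\label{nonnormal}
Let $\Delta=0$, and let $X'$ be flat and projective over $C$ but not normal, with CM degree defined by \eqref{cm2}. Its normalization is an isomorphism over $C^\circ$. Passing to it adds to $\chi(X',kL')$ the Hilbert polynomial of a sheaf supported in $X'_0$. This fixes $b_0$ and does not decrease $b_1$, so it does not increase the CM degree. Thus the inequalities in Theorems \ref{mt1} and \ref{mt2} also hold for such $X'$.
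\end{rem}

Applying Theorem \ref{special} in both directions recovers separatedness, as in \cite{H}.

\begin{cor}
Let $K_X+\Delta$ and $K_{X'}+\Delta'$ be $\QQ$-Cartier. If $(X_0,\Delta_0,L_0)$ is specially K-stable and $(X'_0,\Delta'_0,L'_0)$ is specially K-semistable, then $f^\circ$ extends to an isomorphism over $C$.
\end{cor}

\end{document}
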